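# A non-anticipative Sewing lemma for arbitrary gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Sewing lemma in which $|t-s|^\gamma$ is replaced by an arbitrary increasing function $W$ of the interval $[s,t]$. Its hypothesis is necessary and sufficient for each individual germ, its constant is universal, and the integral is a linear and non-anticipative function of the germ. This strengthens the Sewing lemma for $0<\gamma\le1$ of Broux and Zambotti. Among continuous $W$, we characterise those for which a bound on $\delta A$ passes to the remainder without loss, and those for which the result holds in every Banach space. As applications, we obtain Sewing lemmas with $0<\gamma\le 1$ for arbitrary semigroups and for approximate flows of $1$-Lipschitz maps.

## 1. Introduction

The Sewing lemma of Gubinelli [Gu04] and Feyel and de La Pradelle [FP06] isolates the estimate behind Young's integral [Yo36] and Lyons' rough integral [Ly98]. One is given a germ $A_{s,t}$ with small defect
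$$\delta A_{s,u,t}=A_{s,t}-A_{s,u}-A_{u,t},$$
and one looks for a path $I$ whose increments are close to $A$. If the defect is $O(|t-s|^\gamma)$ with $\gamma>1$, the Riemann sums of $A$ converge to such a path. Broux and Zambotti [BZ22] showed that a path still exists for $0<\gamma\le1$ and can be chosen linearly in $A$. The error is $O(|t-s|^\gamma)$, with an extra logarithm at $\gamma=1$.

Their theorem concerns the worst germ in a class defined by the length of the interval. It does not say which germs avoid the logarithm, nor what happens when the regularity varies with position and scale. We therefore ask: given any function $W_{s,t}$ which increases with $[s,t]$, for which $A$ is there a path with
$$|I_t-I_s-A_{s,t}|\lesssim W_{s,t}\ ?$$
Telescoping along a partition of $[s,t]$ gives the necessary condition
$$\Big|A_{s,t}-\sum_iA_{t_i,t_{i+1}}\Big|\lesssim W_{s,t}+\sum_iW_{t_i,t_{i+1}}.$$
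Our main result, Theorem 2.3, is that this condition is also sufficient, with a universal constant. No continuity, doubling, summability or translation invariance is assumed. Moreover $I$ is linear in $A$, and $I_t$ uses the values of $A$ and $W$ only up to time $t$.

In Section 3 we return to hypotheses on $\delta A$. We show that in the theorem of [BZ22] one may replace $t-s$ by any increasing subadditive function of the interval. We then determine all pairs $(V,W)$ for which a defect $O(V)$ yields an error $O(W)$. For continuous $V=W$, the answer is a single inequality between covering numbers at three scales.

Theorem 2.3 is stated for germs with values in a dual Banach space. In Section 4 we prove that, for continuous $W$, it extends to all Banach spaces exactly when a metric space attached to $W$ is purely $1$-unrectifiable. For $W_{s,t}=(t-s)^\gamma$ this means $\gamma\ne1$.

The dependence of the integral on the germ has been studied in two recent papers. The map of [BZ22] uses values of $A$ after time $t$ to define $I_t$. Chevyrev and Ferrucci [CF26] proved non-existence results for *local* Sewing maps in this regime, that is, maps for which $I_t-I_s$ uses only the data on $[s,t]$. Li and Gao [LG26] considered the semigroup Sewing lemma of [GT10] for $\gamma\le1$. They obtain a solution at the level of quotient classes in general, and an actual increment under an additional splitting condition. In Section 5 we use non-anticipativity to obtain an actual increment for every semigroup. We also treat approximate flows, for which the results of [FPM08, BL19, CM25] require a summable defect.

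Two works in metric geometry are close to our method. Gupta, Newman, Rabinovich and Sinclair [GNRS04] embed outerplanar graphs into random trees. We borrow their rule of using a shortcut only when it at least halves the length. Freeman and Gartland [FG22] proved that the Lipschitz-free space of a quasiarc is isomorphic to an $L^1$ space, which is atomic exactly in the purely unrectifiable case. When $W$ is a continuous doubling metric, their theorem and the injectivity of $L^\infty$ allow a linear choice among real integrals, once these are known to exist. The resulting constant depends on the doubling constant, and the choice need not be non-anticipative.

## 2. Sewing lemmas

Fix $T>0$ and write $\Delta^2_t=\{(u,v):0\le u\le v\le t\}$. A *germ* is a map $A$ from $\Delta_T^2$ to a real Banach space $E$, with $A_{t,t}=0$. Germs are not assumed continuous. We write $A_J=A_{s,t}$ for $J=[s,t]$, and $\delta I_{s,t}=I_t-I_s$.

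A *partition* of $[s,t]$ is a set $P=\{s=t_0<\dots<t_n=t\}$, where $n=0$ if $s=t$. We put $A(P)=\sum_{i<n}A_{t_i,t_{i+1}}$.

### 2.1. Presentation of the result

The statement to be improved is the following.

**Theorem 2.1** ([BZ22, Theorem 2.2]). *Let $0<\gamma\le1$. To each continuous real germ with $|\delta A_{s,u,t}|\lesssim(t-s)^\gamma$ one can associate linearly a path $I$ such that $|\delta I_{s,t}-A_{s,t}|$ is $O((t-s)^\gamma)$ if $\gamma<1$, and $O\big((t-s)(1+|\log(t-s)|)\big)$ if $\gamma=1$.*

**Definition 2.2** (Gauge). A *gauge* is a function $W:\Delta^2_T\to[0,\infty)$ with $W_{t,t}=0$ and $W_J\le W_{J'}$ whenever $J\subset J'$. We call $W(P)$ the *cost* of $P$.

For a germ $A$, let $\|A\|_W$ be the least $K$ such that $|A|\le KW$. Let $[A]_W$ be the least $K$ such that
$$|A_{s,t}-A(P)|\le K\big(W_{s,t}+W(P)\big)\tag{2.1}$$
for all $s\le t$ and all partitions $P$ of $[s,t]$. Either quantity is $+\infty$ if no such $K$ exists.

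**Theorem 2.3** (Sewing lemma for arbitrary gauges). *Let $W$ be a gauge.*

1. *For every germ $A$ and every path $I$, we have $[A]_W\le\|A-\delta I\|_W$.*
2. *Let $E$ be a dual Banach space, for instance $\mathbb R^d$. There is a linear map $\mathcal I_W$ sending each $E$-valued germ with $[A]_W<\infty$ to a path $I:[0,T]\to E$ such that $I_0=0$ and*
$$|I_t-I_s-A_{s,t}|\le315\,[A]_W\,W_{s,t},\qquad0\le s\le t\le T.\tag{2.2}$$
*The value $I_t$ depends only on the restrictions of $A$ and $W$ to $\Delta_t^2$.*
3. *Every real germ with $[A]_W<\infty$ admits a path $I$ with $\|A-\delta I\|_W\le3[A]_W$. No constant smaller than $3$ works for all gauges.*

Item 1 follows by applying the triangle inequality to $A-\delta I$, because the left-hand side of (2.1) is unchanged when $\delta I$ is subtracted from $A$. Item 2 is proved in Sections 2.2 and 2.3, and item 3 in Section 2.4.

**Remark 2.4.** By item 1, the path $\mathcal I_W(A)$ is within a factor $315$ of the best possible path for each germ. By (2.2), it is continuous when $A$ and $W$ are. Theorem 2.1 is recovered in Example 3.2.

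**Remark 2.5.** The path in item 2 is a limit of convex combinations of Riemann sums. These combinations are explicit, but the limit is taken along an ultrafilter, so in this respect the construction is less explicit than that of [BZ22]. We have not optimised the constant $315$. In item 3 we claim neither linearity nor non-anticipativity.

### 2.2. The main technical result

The construction uses only interpolation between two points, so we carry it out in a geodesic metric space $(M,d)$. For $p,q\in M$ and $\theta\in[0,1]$, fix a point $\sigma(p,q,\theta)$ at distance $\theta d(p,q)$ from $p$ and $(1-\theta)d(p,q)$ from $q$. In a Banach space we take $(1-\theta)p+\theta q$.

For $1$-Lipschitz maps of $M$, put $D(f,g)=\sup_zd(fz,gz)$. Then
$$D(f\circ g,f'\circ g')\le D(f,f')+D(g,g').\tag{2.3}$$
An *approximate flow* is a family $(\phi_{s,t})_{s\le t}$ of $1$-Lipschitz maps of $M$ with $\phi_{t,t}=\mathrm{id}$. We set $\phi_P=\phi_{t_{n-1},t_n}\circ\dots\circ\phi_{t_0,t_1}$, and define $[\phi]_W$ by (2.1) with $D(\phi_{s,t},\phi_P)$ on the left. A germ $A$ corresponds to the translations $\phi_{s,t}z=z+A_{s,t}$.

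Throughout this subsection, $K=[\phi]_W<\infty$.

**Lemma 2.6.** *If $P,Q$ are partitions of the same interval, then*
$$D(\phi_P,\phi_Q)\le3K\big(W(P)+W(Q)\big).$$

*Proof.* Let $R=P\cup Q$. Each interval of $R$ lies in an interval of $P$ or of $Q$ with the same left endpoint. Hence $W(R)\le W(P)+W(Q)$. Refining each interval of $P$ and using (2.3) gives $D(\phi_P,\phi_R)\le K(W(P)+W(R))$. Add the same bound for $Q$. ∎

**Theorem 2.7** (Sewing on a finite set). *Let $X\subset[0,T]$ be finite with $0\in X$, let $k_0\in\mathbb Z$ and let $z_0\in M$. There is a family $(z_t)_{t\in X}$, starting at $z_0$, such that*
$$d(z_t,\phi_{s,t}z_s)\le K\big(72\cdot2^k+27\,W_{s,t}\big)\tag{2.4}$$
*for all $s\le t$ in $X$ and all integers $k\ge k_0$ with $2^k>2W_{s,t}$.*

*The point $z_t$ uses $\phi$ and $W$ only on $\Delta_t^2$. If $\phi$ comes from a germ $A$ and $z_0=0$, then $z_t$ is a convex combination of Riemann sums of $A$ over $[0,t]$, with coefficients independent of $A$.*

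*Proof.* We read the times of $X$ from left to right, and store data at *levels* $k\ge k_0$. At each time, partitions are passed upwards through the levels, and then corrections are passed downwards.

*Step 1: the partitions.* For $a\le b$ in $X$, let $c(a,b)$ be the least cost of a partition of $[a,b]$ contained in $X$. Ties between minimisers are broken lexicographically.

At time $t$, level $k$ stores a time $a^k_t$ and a partition $B^k_t$ of $[a^{k+1}_t,a^k_t]$. Initially $a_0^k=0$ and $B^k_0=\{0\}$.

Let $t\in X\setminus\{0\}$ have predecessor $t^-$. Level $k_0$ is *active* at $t$ and receives $P_t^{k_0}=\{t^-,t\}$. In general, an active level $k$ receives a partition $P^k_t$ of $[a^k_{t^-},t]$, sets $a^k_t=t$, and forms
$$U^k_t=B^k_{t^-}\cup P^k_t,$$
which is a partition of $[a^{k+1}_{t^-},t]$. If $W(U^k_t)>2c(a^{k+1}_{t^-},t)$, let $\tilde U^k_t$ be the minimiser for $c(a^{k+1}_{t^-},t)$. Otherwise let $\tilde U^k_t=U^k_t$. There are now two cases.

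- If $W(\tilde U^k_t)<2^k$, set $B^k_t=\tilde U^k_t$. All higher levels are inactive at $t$ and keep their data.
- If $W(\tilde U^k_t)\ge2^k$, set $B^k_t=\{t\}$. Level $k+1$ is active at $t$ and receives $P^{k+1}_t=\tilde U^k_t$.

Thus $a^k_t$ is the last time up to $t$ at which level $k$ was active, or $0$ if there is none. Whenever the objects are defined, we have
$$\tilde U^k_t=U^k_t\quad\text{or}\quad W(U^k_t)\ge2W(\tilde U^k_t),\tag{2.5}$$
$$W(B^k_t)<2^k,\qquad2^k\le W(P^{k+1}_t)\le2c(a^{k+1}_{t^-},t).\tag{2.6}$$
In particular, level $k+1$ is never active if $2^k>2W_{0,T}$.

The set $Q^k_t=\bigcup_{k_0\le j\le k}B^j_t$ is a partition of $[a^{k+1}_t,t]$, and
$$W(Q^k_t)=\sum_{k_0\le j\le k}W(B^j_t)\le2^{k+1}.\tag{2.7}$$

Suppose that $s\le t$ and $2^k>2W_{s,t}$. Then level $k+1$ is active at most once during $(s,t]$. Indeed, for two consecutive such times $u<u'$, (2.6) would give $2^k\le2c(u,u')\le2W_{s,t}$. If it is active at $u\in(s,t]$, then $Q^k_s\cup\{u\}$ is a partition of $[a^{k+1}_{u^-},u]$, and so
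$$W(P^{k+1}_u)\le2W(Q^k_s)+2W_{s,t}.\tag{2.8}$$

*Step 2: the points.* Each level also stores a point $z^k_t\in M$, with $z^k_0=z_0$. Inactive levels keep their point. The levels active at $t$ are updated in decreasing order of $k$, by $z^k_t=\sigma(p,q,\theta)$, where
$$p=\phi_{P^k_t}z^k_{t^-},\qquad q=\phi_{B^k_t}z^{k+1}_t,\qquad\theta=\frac{W(P^k_t)}{W(P^k_t)+2^k-W(B^k_t)}.\tag{2.9}$$
We claim that
$$d\big(z^k_t,\phi_{B^k_t}z^{k+1}_t\big)\le9K\big(2^k-W(B^k_t)\big)\quad\text{for all }k,\tag{2.10}$$
$$d\big(z^k_t,\phi_{P^k_t}z^k_{t^-}\big)\le9K\,W(P^k_t)\quad\text{if level $k$ is active at }t.\tag{2.11}$$

We use induction on $t$ and, for fixed $t$, downward induction on the active levels. The bound (2.10) holds at time $0$ and is inherited by inactive levels. Let $k$ be active, and write $U,\tilde U$ for $U^k_t,\tilde U^k_t$. Then
$$\begin{aligned}
d\big(p,\phi_Uz^{k+1}_{t^-}\big)&\le9K\big(2^k-W(B^k_{t^-})\big),\\
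D(\phi_U,\phi_{\tilde U})&\le9K\big(W(U)-W(\tilde U)\big),\\
d\big(\phi_{\tilde U}z^{k+1}_{t^-},q\big)&\le9K\big(W(\tilde U)-W(B^k_t)\big).
\end{aligned}$$
The first line follows from (2.10) at $t^-$, since $\phi_{P^k_t}$ is $1$-Lipschitz. The second is trivial if $\tilde U=U$. Otherwise (2.5) gives $W(U)+W(\tilde U)\le3(W(U)-W(\tilde U))$, and Lemma 2.6 applies. In the third line both sides vanish if level $k+1$ is inactive. If it is active, that line is (2.11) for $k+1$.

Since $W(U)=W(B^k_{t^-})+W(P^k_t)$, adding the three lines gives
$$d(p,q)\le9K\big(W(P^k_t)+2^k-W(B^k_t)\big).$$
By the choice of $\theta$, both (2.10) and (2.11) follow.

*Step 3: the Sewing bound.* Set $z_t=z^{k_0}_t$. Summing (2.10) over the levels up to $k$, and using that all the maps are $1$-Lipschitz, we get
$$d\big(z_t,\phi_{Q^k_t}z^{k+1}_t\big)\le9K\big(2^{k+1}-W(Q^k_t)\big).\tag{2.12}$$
Let $2^k>2W_{s,t}$. Let $P$ be the partition received by level $k+1$ during $(s,t]$, or $P=\{a^{k+1}_s\}$ if there is none. By (2.11),
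$$d(z^{k+1}_t,\phi_Pz^{k+1}_s)\le9KW(P).$$
Both $P\cup Q^k_t$ and $Q^k_s\cup\{t\}$ are partitions of $[a^{k+1}_s,t]$. Compare them by Lemma 2.6, and use (2.12) at $t$ and at $s$. With $q_s=W(Q^k_s)$ and $q_t=W(Q^k_t)$, this gives
$$\begin{aligned}
d(z_t,\phi_{s,t}z_s)\le{}&9K(2^{k+1}-q_t)+9KW(P)\\
&+3K\big(W(P)+q_t+q_s+W_{s,t}\big)+9K(2^{k+1}-q_s).
\end{aligned}$$
By (2.8), the right-hand side is at most $K(36\cdot2^k+18q_s+27W_{s,t})$. Now (2.7) gives (2.4).

No data after time $t$ enter the definition of $z_t$, and the partitions and weights do not depend on $\phi$. For translations with $z_0=0$, induction in (2.9) shows that $z^k_t$ is a convex combination of Riemann sums over $[0,a^k_t]$. ∎

### 2.3. From finite sets to $[0,T]$

Consider the collection of finite sets $X$ with $0\in X\subset[0,T]$. Fix an ultrafilter $\mathscr U$ on it which contains $\{X:X\supset X_0\}$ for each such $X_0$. The words "almost all $X$" refer to $\mathscr U$. From now on we take $k_0=-\#X$.

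*Proof of Theorem 2.3, item 2.* Let $z^X$ be given by Theorem 2.7 for the germ $A$ and $z_0=0$. For fixed $s,t,k$ with $2^k>2W_{s,t}$, the bound (2.4) holds for almost all $X$. Taking $s=0$ shows that $z^X_t$ lies in a fixed ball for almost all $X$. We may therefore define $I_t$ as its weak-$*$ limit along $\mathscr U$.

This limit is linear in $A$ and depends only on the data on $\Delta^2_t$. It satisfies (2.4), since closed balls are weak-$*$ closed. If $W_{s,t}>0$, choose $k$ with $2W_{s,t}<2^k\le4W_{s,t}$. This gives (2.2), as $4\cdot72+27=315$. If $W_{s,t}=0$, let $k\to-\infty$. ∎

The same argument applies to approximate flows on any geodesic space whose closed balls are compact.

### 2.4. Optimality

*Proof of Theorem 2.3, item 3.* Put $K=[A]_W$. Let $\mathcal J^+,\mathcal J^-$ be finite families of non-empty half-open intervals $[a,b)$, repetitions allowed, which cover each point equally often. We write $A(\mathcal J^\pm)$ and $W(\mathcal J^\pm)$ for the sums over these families.

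We claim that there is a family $\mathcal R$, obtainable by subdividing either one of $\mathcal J^+,\mathcal J^-$, with
$$W(\mathcal R)\le W(\mathcal J^+)+W(\mathcal J^-).$$
Let $a$ be the smallest left endpoint. Each family has an interval starting at $a$; call these $[a,b)$ and $[a,c)$, with $b\le c$. Put $[a,b)$ in $\mathcal R$, delete it from its family, and replace $[a,c)$ by $[b,c)$, discarding this if it is empty. The two families still cover each point equally often. Their total cardinality decreases, and their total cost decreases by at least $W_{a,b}$. The claim follows by induction.

Applying (2.1) to each interval of $\mathcal J^\pm$, we obtain
$$|A(\mathcal J^+)-A(\mathcal J^-)|\le3K\big(W(\mathcal J^+)+W(\mathcal J^-)\big).\tag{2.13}$$
Extend $A$ antisymmetrically and $W$ symmetrically to $[0,T]^2$. Define the shortest-path potential
$$I_t=\inf\sum_{i<n}\big(A_{t_i,t_{i+1}}+3KW_{t_i,t_{i+1}}\big),$$
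the infimum being over all finite sequences $0=t_0,t_1,\dots,t_n=t$, monotone or not. The upward and downward steps of a closed sequence form two families as above, so by (2.13) its sum is non-negative. Hence $I_0=0$ and $I$ is finite. Appending a step from $s$ to $t$, or from $t$ to $s$, gives $|I_t-I_s-A_{s,t}|\le3KW_{s,t}$.

For sharpness, let $n=2m+1$. We define $A$ and $W$ on $\{0,\dots,n\}$ and transfer them to $[0,T]$ through $t\mapsto\lfloor nt/T\rfloor$. Let $W_{i,j}=1$ if $j-i\in\{1,2\}$ and $W_{i,j}=3n$ if $j-i\ge3$. Let $A_{i,i+2}=3(-1)^i$, and let $A$ vanish elsewhere.

Then $[A]_W\le1$: for $j-i=2$ the only non-trivial case of (2.1) reads $3\le1+2$, and for $j-i\ge3$ its left-hand side is at most $3n$. The partitions $\{0,2,\dots,2m,n\}$ and $\{0,1,3,\dots,n\}$ both cost $m+1$, and their Riemann sums are $3m$ and $-3m$. Thus every $I$ satisfies $\|A-\delta I\|_W\ge3m/(m+1)$. ∎

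**Remark 2.8** (Monotonicity is needed). On $\{0,1,2,3\}$, let $W_{0,1}=W_{2,3}=1$, and let $W_{i,j}=\varepsilon$ for the other pairs $i<j$. Let $A_{0,2}=1$ and $A=0$ elsewhere. Every partition with at least two intervals costs at least $1$, so (2.1) holds with $K=1$. But $A_{0,2}-A_{1,2}+A_{1,3}-A_{0,3}=1$, and this combination vanishes on increments. Hence $\|A-\delta I\|_W\ge1/(4\varepsilon)$ for all $I$.

## 3. Continuity of the Sewing map

All Riemann sums of $\delta f$ over $[0,t]$ equal $f_t-f_0$, so $\mathcal I_W(\delta f)=f-f_0$. Consequently
$$\Lambda_W(\delta A):=A-\delta\mathcal I_W(A)$$
depends only on $\delta A$, and defines a linear right inverse of $\delta$. To bound $\Lambda_W$, it remains to estimate $[A]_W$ in terms of $\delta A$. We write $|\delta A|\le V$ to mean $|\delta A_{s,u,t}|\le V_{s,t}$ for all $s\le u\le t$.

### 3.1. Subadditive controls

For $\gamma>1$ it is classical that $t-s$ may be replaced by a superadditive control. For $\gamma\le1$, the appropriate condition is subadditivity: $\rho_{s,t}\le\rho_{s,u}+\rho_{u,t}$. An example is the oscillation of a bounded path on $[s,t]$.

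**Proposition 3.1.** *Let $\rho$ be a subadditive gauge and $R=\rho_{0,T}$. Let $v:[0,R]\to[0,\infty)$ be non-decreasing with $v(0)=0$, and set*
$$\bar v(h)=\int_0^1v\big(R\wedge(h/x)\big)\,dx.$$
*If $|\delta A|\le v\circ\rho$, then $[A]_{\bar v\circ\rho}\le2$.*

*Proof.* We use Young's method of removing points. Let $P$ be a partition of $[s,t]$, and let $\ell_i$ be the values of $\rho$ on its intervals. Remove the interior points one at a time, always choosing a point for which the merged interval has the smallest value of $\rho$. Call these values $h_1,h_2,\dots$. Then $|A_{s,t}-A(P)|\le\sum_jv(h_j)$.

Fix $0<r\le R$ and consider the first step with $h_j\ge r$, if there is one. Just before this step, any two adjacent intervals $J,J'$ satisfy
$$1\wedge(\rho_J/r)+1\wedge(\rho_{J'}/r)\ge1.$$
Sum this over the remaining interior points. As $1\wedge(\rho/r)$ is subadditive, we get
$$\#\{j:h_j\ge r\}\le2\sum_i\Big(1\wedge\frac{\ell_i}r\Big)=2\sum_i\mathrm{Leb}\{x\in(0,1):R\wedge(\ell_i/x)\ge r\}.$$
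By monotone convergence, the inequality between the outer terms also holds with "$>r$" in place of "$\ge r$", for $r\ge0$. Apply this to the sets $\{v>\lambda\}$ and integrate over $\lambda>0$. We obtain $\sum_jv(h_j)\le2\sum_i\bar v(\ell_i)$. ∎

**Example 3.2.** If $|\delta A|\le\rho^\gamma$, Theorem 2.3 gives a linear non-anticipative integral with
$$|I_t-I_s-A_{s,t}|\le630\begin{cases}(1-\gamma)^{-1}\rho_{s,t}^\gamma&\text{if }0<\gamma<1,\\ \rho_{s,t}\big(1+\log(R/\rho_{s,t})\big)&\text{if }\gamma=1.\end{cases}$$
The choice $\rho_{s,t}=t-s$ recovers Theorem 2.1. The constant stays bounded as $\gamma\downarrow0$, unlike the one given in [BZ22, Theorem 3.2].

Its order is optimal on all of $(0,1)$. Indeed, $A_{s,t}=W_{s,t}=(t-s)^\gamma$ satisfies $|\delta A|\le(2^{1-\gamma}-1)W\le(1-\gamma)W$, while uniform partitions show that $[A]_W=1$.

The proposition also dispenses with the summability condition of [BZ22, Section 2.2]. That condition fails for $v(h)=1/\log(e^2T/h)$, whereas $\bar v\le2v$ because $v(h)/\sqrt h$ is non-increasing.

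### 3.2. Arbitrary pairs of gauges

Let $V$ be a gauge and $P=\{t_0<\dots<t_n\}$. Call $[t_i,t_j]$ *$\lambda$-heavy* if $j\ge i+2$ and $V_{t_i,t_j}>\lambda$. Let $n_P(\lambda)$ be the least cardinality of a subset of $P$ meeting the interior of every $\lambda$-heavy interval. In analogy with the entropy integrals of chaining, set
$$\mathcal E_V(P)=\int_0^\infty n_P(\lambda)\,d\lambda.$$
This is $0$ if $P$ has fewer than three points.

The *neighbours* of a time $u$ are the nearest points of $P$ on its two sides, or $u$ itself if $u\in P$. If $u$ is interior to a heavy interval, then so is one of its neighbours.

**Proposition 3.3.** *For every partition $P$ of $[s,t]$,*
$$\tfrac12\mathcal E_V(P)\le\sup_{|\delta A|\le V}|A_{s,t}-A(P)|\le4\,\mathcal E_V(P).$$
*The upper bound holds in any Banach space, and real germs suffice for the lower bound.*

*Proof.* For $k\in\mathbb Z$, let $C_k$ be a set realising $n_P(2^k)$. It is empty for large $k$. Starting from $\{s,t\}$, insert the points of the sets $C_k$ in decreasing order of $k$. A new point of $C_k$ splits an interval whose interior misses $C_{k+1}$. That interval has $V\le2^{k+1}$, so the Riemann sum changes by at most $2^{k+1}$. Once all of $\bigcup_kC_k$ is present, the remaining points split intervals with $V=0$. Hence
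$$|A_{s,t}-A(P)|\le\sum_k2^{k+1}n_P(2^k)\le4\,\mathcal E_V(P).$$

For the lower bound, take $A_{a,b}=\frac12\mathcal E_V(P\cap[a,b])$. For $a\le u\le b$,
$$0\le n_{P\cap[a,b]}(\lambda)-n_{P\cap[a,u]}(\lambda)-n_{P\cap[u,b]}(\lambda)\le2.$$
For the first inequality, split an optimal set at $u$. For the second, join two optimal sets and add the neighbours of $u$ that lie in $[a,b]$. All three terms vanish when $\lambda\ge V_{a,b}$, so $|\delta A|\le V$. Finally $A(P)=0$ and $A_{s,t}=\frac12\mathcal E_V(P)$. ∎

Together with Theorem 2.3, this gives the following.

**Corollary 3.4.** *Let $V,W$ be gauges, and let $\kappa\in[0,\infty]$ be the least constant such that $\mathcal E_V(P)\le\kappa(W_{s,t}+W(P))$ for all partitions $P$ of all intervals $[s,t]$. Then, over real germs,*
$$\frac\kappa2\le\sup_{|\delta A|\le V}\ \inf_I\|A-\delta I\|_W\le12\kappa.$$
*If $\kappa<\infty$, then $\|\Lambda_W(\delta A)\|_W\le1260\kappa$ for every germ with values in a dual space such that $|\delta A|\le V$.*

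### 3.3. Sewing without loss

Let $V$ be a continuous gauge. For an interval $J$ and $\lambda>0$, let $N_J(\lambda)$ be the least number of intervals with $V\le\lambda$ into which $J$ can be partitioned. It is finite by uniform continuity. We set $N_J=1$ when $J$ is a point.

**Theorem 3.5.** *For a continuous gauge $V$, the following are equivalent.*

1. *There is $C<\infty$ such that every continuous real germ with $|\delta A|\le V$ admits a path $I$ with $\|A-\delta I\|_V\le C$.*
2. *There is $L>1$ such that, for every interval $J$ and every $\lambda>0$,*
$$4N_J(\lambda)\le L\,N_J(L\lambda)+L^{-1}N_J(\lambda/L).\tag{3.1}$$

*In this case every germ with $|\delta A|\le V$ satisfies $[A]_V\le4(L+2)^2$.*

For $V_{s,t}=(t-s)^\gamma$ we have $N_J(\lambda)=\lceil|J|\lambda^{-1/\gamma}\rceil$, and (3.1) holds for some $L$ exactly when $\gamma\ne1$.

*Proof.* Since $N_J-1$ counts cut points, non-overlapping subintervals $J_i$ of $J$ satisfy
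$$\sum_i(N_{J_i}-1)\le N_J-1.\tag{3.2}$$
If they cover $J$, then also $N_J\le\sum_iN_{J_i}$.

*1 implies 2.* Fix $\mu>0$ and put
$$A_J=\int_\mu^\infty(N_J(\lambda)-1)\,d\lambda.$$
The defect of $N(\lambda)-1$ at $(s,u,t)$ is $0$ or $1$, and it is $0$ for $\lambda\ge V_{s,t}$. So $|\delta A|\le V$.

To see that $A$ is continuous, let $e_n(s,t)$ be the minimum of $\max_iV_{t_i,t_{i+1}}$ over $s=t_0\le\dots\le t_n=t$. Each $e_n$ is continuous, and $A=\sum_{n\ge1}(e_n-\mu)_+$. The terms with $n\ge N_{[0,T]}(\mu)$ vanish.

Thus $[A]_V\le C$ by item 1 of Theorem 2.3. Let $\nu\ge\mu$, and let $H$ be an interval with $V_H\le\nu$. The germ $A$ vanishes on intervals with $V\le\mu$, so
$$\int_\mu^\nu N_H\le\nu+A_H\le\nu+C\big(\nu+\mu N_H(\mu)\big).$$
Partition $J$ into $N_J(\nu)$ such intervals, sum, and use (3.2). With $C'=2C+1$,
$$\int_\mu^\nu N_J\le C'\big(\nu N_J(\nu)+\mu N_J(\mu)\big).\tag{3.3}$$

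Fix $J$ and $\lambda$, and define for $x\ge0$
$$G(x)=\int_{\lambda e^{-x}}^{\lambda e^x}N_J,\qquad g(x)=\lambda e^xN_J(\lambda e^x)+\lambda e^{-x}N_J(\lambda e^{-x}).$$
Then $G$ is locally Lipschitz and $G'=g$ almost everywhere. By (3.3), $G\le C'g$ everywhere. Also $G(1)\ge\lambda N_J(\lambda)/2$, because $N_J$ is non-increasing. Hence, for $x\ge1$,
$$g(x)\ge\frac{G(x)}{C'}\ge\frac{e^{(x-1)/C'}}{2C'}\,\lambda N_J(\lambda).$$
Taking $x=1+C'\log(8C')$ gives (3.1) with $L=e^x$.

*2 implies 1.* Fix a partition $P$ of a non-degenerate interval $J$. Let $b(\lambda)$ be the number of intervals of $P$ with $V>\lambda$, so that $\int_0^\infty b=V(P)$. Let $\mathcal H(\lambda)$ be the set of connected components of the union of the other intervals of $P$. It has at most $b(\lambda)+1$ elements. Put
$$m(\lambda)=\sum_{H\in\mathcal H(\lambda)}N_H(\lambda).$$
This function is bounded by the number of intervals of $P$, and equals $1$ for $\lambda\ge V_J$.

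We can cut $J$ into $m(\lambda)+b(\lambda)$ pieces, each of which is an interval of $P$ or has $V\le\lambda$. No piece contains a $\lambda$-heavy interval. Replacing the cut points by their neighbours gives
$$n_P(\lambda)\le2m(\lambda)+2b(\lambda).\tag{3.4}$$

Write $\mathcal H'=\mathcal H(\lambda/L)$ and $b'=b(\lambda/L)$. Each element of $\mathcal H(\lambda)$ is made of elements of $\mathcal H'$ and of intervals of $P$ with $\lambda/L<V\le\lambda$. Each element of $\mathcal H'$ lies in an element of $\mathcal H(L\lambda)$. Using (3.2) for the second bound, we get
$$m(\lambda)\le\sum_{H\in\mathcal H'}N_H(\lambda)+b',\qquad\sum_{H\in\mathcal H'}N_H(L\lambda)\le m(L\lambda)+b'+1.$$
Applying (3.1) to each $H\in\mathcal H'$ therefore yields
$$4m(\lambda)\le Lm(L\lambda)+L^{-1}m(\lambda/L)+(L+4)\big(b(\lambda/L)+1\big).$$
Integrate over $(0,V_J)$, and write $\Sigma=\int_0^{V_J}m<\infty$. This gives
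$$4\Sigma\le\big(\Sigma+(L-1)V_J\big)+\Sigma+(L+4)\big(LV(P)+V_J\big).$$
Since $n_P$ vanishes beyond $V_J$, (3.4) now implies
$$\mathcal E_V(P)\le2\Sigma+2V(P)\le(L+2)^2\big(V_J+V(P)\big).$$
Proposition 3.3 gives the stated bound on $[A]_V$, and Theorem 2.3 gives condition 1. ∎

## 4. Sewing in arbitrary Banach spaces

### 4.1. A dichotomy

Compactness of the target was used only in Section 2.3. We now determine when it can be avoided.

Let $W$ be a continuous gauge, and let $d_W(s,t)$ be the infimum of the costs of the partitions of $[s\wedge t,s\vee t]$. Restricting a partition to a subinterval does not increase its cost, so $d_W$ increases with the interval. It is also subadditive and bounded by $W$. Hence it is a continuous pseudo-metric. Let $\Gamma_W$ be the compact metric space obtained by identifying points at distance zero.

A metric space $\Gamma$ is *purely $1$-unrectifiable* if every Lipschitz image in $\Gamma$ of a subset of $\mathbb R$ has zero one-dimensional Hausdorff measure. For $\Gamma$ with a base point $0$, the *Lipschitz-free space* $\mathcal F(\Gamma)$ is the closed span of an isometric copy $\iota(\Gamma)$, with $\iota(0)=0$. It is characterised by the property that every Lipschitz map from $\Gamma$ to a Banach space, vanishing at $0$, extends to a linear map on $\mathcal F(\Gamma)$ whose norm is the Lipschitz constant. We use the following result of Aliaga, Gartland, Petitjean and Procházka.

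**Theorem 4.1** ([AGPP22, Theorems A and C]). *For a compact metric space $(\Gamma,d)$, the following are equivalent.*

- (a) *$\Gamma$ is purely $1$-unrectifiable.*
- (b) *There is $C$ such that, for all $x,y$, some $C$-Lipschitz function $g:\Gamma\to\mathbb R$ satisfies $g(y)-g(x)=d(x,y)$, and $|g(u)-g(v)|/d(u,v)\to0$ uniformly as $d(u,v)\to0$.*
- (c) *$\mathcal F(\Gamma)$ has the Schur property: weakly convergent sequences converge in norm.*

**Theorem 4.2.** *For a continuous gauge $W$, the following are equivalent.*

1. *$\Gamma_W$ is purely $1$-unrectifiable.*
2. *For every approximate flow on a complete geodesic space with $[\phi]_W<\infty$, and every starting point $z_0$, there is a path $z$ with $d(z_t,\phi_{s,t}z_s)\le315[\phi]_WW_{s,t}$ for all $s\le t$.*
3. *For every Banach space $E$ there is a linear map $\mathcal I_W$, from $E$-valued germs with $[A]_W<\infty$ to $E$-valued paths starting at $0$, which satisfies (2.2). The value $\mathcal I_W(A)_t$ uses $A$ only on $\Delta^2_t$, and $\mathcal I_W(SA)=S\,\mathcal I_W(A)$ for every bounded linear operator $S$ between Banach spaces.*
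4. *For every Banach space $E$, every $E$-valued germ with $[A]_W<\infty$ admits an $E$-valued path with $\|A-\delta I\|_W<\infty$.*

**Example 4.3.** Let $W_{s,t}=w(t-s)$, where $w$ is continuous, concave and non-decreasing, $w(0)=0$, and $w(h)/h\to\infty$ as $h\downarrow0$. Then $d_W=W$, and the functions
$$g(u)=\frac{w(t-s)}{t-s}\,\big((u\vee s)\wedge t\big)$$
verify (b). This covers both error bounds of Example 3.2 with $\rho_{s,t}=t-s$.

For $W_{s,t}=(t-s)^\gamma$ with $\gamma>1$, the space $\Gamma_W$ is a point. For $\gamma=1$ it is an interval, so the assumption on $E$ in Theorem 2.3 cannot simply be dropped.

### 4.2. Limits of partitions

The idea is to pass to the limit in the partitions of Step 1 before computing any point of $M$. In this subsection $\Gamma_W$ is purely $1$-unrectifiable, $M$ is complete, and $K=[\phi]_W<\infty$.

A *generalised partition* is a family $\mathbf P=(P_X)$ of partitions of bounded cost, defined for almost all $X$. Its cost $W(\mathbf P)$ and its endpoints $a,b$ are the limits along $\mathscr U$ of those of $P_X$. Concatenation is performed for each $X$.

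**Lemma 4.4.** *One can associate to each generalised partition a $1$-Lipschitz map $\phi_{\mathbf P}$ with the following properties.*

1. *There are partitions $P_n$ of $[a,b]$, independent of $\phi$ and $M$, such that $\limsup_nW(P_n)\le W(\mathbf P)$ and $D(\phi_{P_n},\phi_{\mathbf P})\to0$.*
2. *Concatenation corresponds to composition. A constant family $P$ gives $\phi_P$, and a family of singletons gives the identity.*

*In particular, Lemma 2.6 holds for generalised partitions.*

*Proof.* Let $F$ be the limit of $P_X$ along $\mathscr U$ in the Hausdorff metric of $[0,T]$. Call *gaps* the closures of the components of $[a,b]\setminus F$. They are exactly the non-degenerate limits of intervals of $P_X$. By continuity of $W$,
$$\sum_{G\text{ gap}}W_G\le W(\mathbf P).\tag{4.1}$$
We claim that, with $C$ as in Theorem 4.1(b),
$$d_W(u,v)\le C\sum_{G\subset[u,v]}W_G\qquad\text{for }u<v\text{ in }F.\tag{4.2}$$
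Choose $g$ as in (b) for the pair $u,v$, and choose $u_X,v_X\in P_X$ converging to $u,v$. Given $\varepsilon>0$, there is $\eta>0$ such that $|g(y)-g(x)|\le\varepsilon W_{x,y}$ whenever $0\le y-x<\eta$.

Sum the increments of $g$ along $P_X$ from $u_X$ to $v_X$. The intervals shorter than $\eta$ contribute at most $\varepsilon W(P_X)$. There are at most $T/\eta$ other intervals, and they converge to distinct gaps in $[u,v]$. Hence (4.2) holds up to an error $\varepsilon W(\mathbf P)$. Let $\varepsilon\to0$.

Call a sequence of partitions $P_n$ of $[a,b]$ *admissible* if there are finite sets $\mathcal G_n$, increasing to the set of all gaps, such that each $G\in\mathcal G_n$ is an interval of $P_n$ and the other intervals of $P_n$ have total cost $\varepsilon_n\to0$. Such sequences exist: apply (4.2) to the finitely many intervals left between the members of $\mathcal G_n$, and use (4.1).

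For two admissible sequences, apply Lemma 2.6 between the gaps common to $\mathcal G_n$ and $\mathcal G'_m$. With (2.3), this gives
$$D(\phi_{P_n},\phi_{P'_m})\le3K\Big(\varepsilon_n+\varepsilon'_m+\sum_{G\notin\mathcal G_n\cap\mathcal G'_m}W_G\Big),$$
which tends to $0$ as $n,m\to\infty$. So $\phi_{P_n}$ converges uniformly, and its limit $\phi_{\mathbf P}$ does not depend on the admissible sequence.

Property 1 follows from (4.1). Property 2 holds because concatenations of admissible sequences are admissible, and because the constant sequence $F$ is admissible when $F$ is finite. ∎

### 4.3. Proof of Theorem 4.2

*1 implies 2 and 3.* Perform Step 1 of the proof of Theorem 2.7 for each $X$, with $k_0=-\#X$. Fix $k\in\mathbb Z$, so that $k>k_0$ for almost all $X$.

By (2.6), consecutive activation times $u<u'$ of level $k$ satisfy $W_{u,u'}\ge2^{k-2}$. Since $W$ is uniformly continuous, the number of activations is bounded independently of $X$. The highest active level is bounded too. Consider the list recording, at each activation of level $k$, which higher levels are active. It takes finitely many values, so it is the same for almost all $X$.

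The $i$-th activation of level $k$ therefore defines generalised partitions $\mathbf P,\mathbf U,\tilde{\mathbf U},\mathbf B$. Their costs are bounded by $2^k+2W_{0,T}$. They satisfy the concatenation identities of Step 1, the alternative (2.5), and the bounds $W(\mathbf B)\le2^k$ and $W(\mathbf P)\ge2^{k-1}$. In particular the denominator in (2.9) is positive.

Now perform Step 2 with these generalised partitions, by downward induction on $k\in\mathbb Z$ and induction on $i$. The estimates of that step use only the listed properties, the composition rule and Lemma 2.6. By Lemma 4.4, the bounds (2.10) and (2.11) remain valid.

For $t\in[0,T]$, the number of activations of level $k$ up to $t$ is the same for almost all $X$. Let $z^k_t$ be the point reached after that many activations. Let $\mathbf B^k_t,\mathbf Q^k_t$ be the families given by Step 1, and put
$$y^k_t=\phi_{\mathbf Q^k_t}z^{k+1}_t.$$
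By (2.10),
$$d(y^{k-1}_t,y^k_t)\le9K\big(2^k-W(\mathbf B^k_t)\big).$$
Hence $y^k_t$ converges to a point $z_t$ as $k\to-\infty$. By (2.7), $W(\mathbf Q^k_t)=\sum_{j\le k}W(\mathbf B^j_t)$, so summing the last display gives (2.12). The bounds (2.7) and (2.8) pass to the limit along $\mathscr U$. Step 3 thus gives (2.4) for every $k$ with $2^k>2W_{s,t}$. Choosing $k$ as in Section 2.3 proves condition 2.

For a germ $A$, the map $\phi_{\mathbf P}$ is the translation by $\lim_nA(P_n)$. With $z_0=0$, the point $z_t$ is obtained from values of $A$ on $\Delta^2_t$ by linear combinations and norm limits, with coefficients independent of $A$ and $E$. This proves condition 3.

Each of conditions 2 and 3 clearly implies condition 4.

*4 implies 1.* We use the kernel of a quotient map from an $\ell^1$ space, as Lindenstrauss did for $L^1$ in [Li64]. Let $Y$ be the weighted $\ell^1$ space with basis vectors $e_{s,t}$ of norm $d_W(s,t)$, indexed by the pairs $s<t$ with $d_W(s,t)>0$. Set $e_{s,t}=0$ for the other pairs.

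Define a contraction $\partial:Y\to\mathcal F(\Gamma_W)$ by $\partial e_{s,t}=\iota(t)-\iota(s)$, and let $E=\ker\partial$. The germ
$$A_{s,t}=e_{s,t}-e_{0,t}+e_{0,s}$$
takes values in $E$, and $[A]_W\le\|e\|_W\le1$.

Let $I$ be given by condition 4, normalised so that $I_0=0$, and put $f_t=e_{0,t}+I_t$. Then $\delta f=e-(A-\delta I)$ is bounded by a multiple of $W$. Summing along partitions shows that it is bounded by the same multiple of $d_W$. So $f$ defines a Lipschitz map $\Gamma_W\to Y$ with $\partial f_t=\iota(t)$.

Its linear extension is a bounded right inverse of $\partial$. Thus $\mathcal F(\Gamma_W)$ is isomorphic to a subspace of $Y$, and inherits the Schur property from it. Theorem 4.1 gives condition 1. ∎

## 5. Semigroups and flows

Fix $0<\gamma\le1$. Put $w(h)=h^\gamma/(1-\gamma)$ if $\gamma<1$, and $w(h)=h(1+\log(T/h))$ if $\gamma=1$. Let $W_{s,t}=w(t-s)$. By Example 4.3, all the conditions of Theorem 4.2 hold.

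Let $(S_{t,s})_{s\le t}$ be linear operators on a Banach space $E$ such that
$$S_{t,t}=\mathrm{Id},\qquad S_{t,u}S_{u,s}=S_{t,s},\qquad\|S_{t,s}\|\le C_S.$$
For example, one may take $S_{t,s}=S_{t-s}$ for any strongly continuous semigroup. Following [GT10], set
$$\hat\delta A_{s,u,t}=A_{s,t}-S_{t,u}A_{s,u}-A_{u,t}.$$

**Corollary 5.1** (Semigroup Sewing lemma). *There is a linear non-anticipative map $A\mapsto I$ with the following property. If $|\hat\delta A_{s,u,t}|\le K(t-s)^\gamma$ for all $s\le u\le t$, then $I_0=0$ and*
$$|I_t-S_{t,s}I_s-A_{s,t}|\le630\,C_SK\,w(t-s),\qquad0\le s\le t\le T.$$

*Proof.* We freeze the terminal time, as in [LG26]. For $\tau\in[0,T]$, let
$$A^\tau_{s,t}=S_{\tau,t\wedge\tau}\,A_{s\wedge\tau,t\wedge\tau}.$$
Then $\delta A^\tau_{s,u,t}=S_{\tau,t\wedge\tau}\,\hat\delta A_{s\wedge\tau,u\wedge\tau,t\wedge\tau}$. Proposition 3.1 gives $[A^\tau]_W\le2C_SK$. Define $I_t=\mathcal I_W(A^t)_t$, using the map of Theorem 4.2.

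For $s\le t$, the germs $A^t$ and $S_{t,s}A^s$ agree on $\Delta^2_s$. Since $\mathcal I_W$ is non-anticipative and commutes with bounded operators, $\mathcal I_W(A^t)_s=S_{t,s}I_s$. Therefore
$$I_t-S_{t,s}I_s-A_{s,t}=\big(\delta\mathcal I_W(A^t)-A^t\big)_{s,t},$$
and (2.2) applies. ∎

No invertibility, analyticity or splitting condition is used. The estimate is in the norm of $E$; we do not address the gain of spatial regularity which is also considered in [LG26].

**Corollary 5.2** (Sewing of approximate flows). *Let $\phi$ be an approximate flow on a complete geodesic space, with*
$$D(\phi_{s,t},\phi_{u,t}\circ\phi_{s,u})\le K(t-s)^\gamma,\qquad s\le u\le t.$$
*Then from every starting point there is a path $z$ with $d(z_t,\phi_{s,t}z_s)\le630\,K\,w(t-s)$ for all $s\le t$.*

*Proof.* By (2.3), removing one point from a partition $P$ changes $\phi_P$ by at most the corresponding defect. The proof of Proposition 3.1 therefore gives $[\phi]_W\le2K$. Apply Theorem 4.2. ∎

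For example, on a group with a complete bi-invariant geodesic metric, take $\phi_{s,t}g=g\mu_{s,t}$. If $d(\mu_{s,t},\mu_{s,u}\mu_{u,t})\le K(t-s)^\gamma$, then $\mu_{s,t}$ is within $630Kw(t-s)$ of the exactly multiplicative family $z_s^{-1}z_t$.

## References

[AGPP22] R. J. Aliaga, C. Gartland, C. Petitjean and A. Procházka, *Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions*, Trans. Amer. Math. Soc. 375 (2022). arXiv:2103.09370.

[BL19] A. Brault and A. Lejay, *The non-linear sewing lemma I: weak formulation*, Electron. J. Probab. 24 (2019). arXiv:1810.11987.

[BZ22] L. Broux and L. Zambotti, *The Sewing lemma for $0<\gamma\le1$*, J. Funct. Anal. 283 (2022). arXiv:2110.06928.

[CF26] I. Chevyrev and E. Ferrucci, *Locality of rough path lifts*, arXiv:2606.21049.

[CM25] C. H. A. Curry and D. Manchon, *Sewing lemma and knitting lemma for metric spaces*, arXiv:2512.05312.

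[FG22] D. Freeman and C. Gartland, *Lipschitz functions on quasiconformal trees*, arXiv:2204.05464.

[FP06] D. Feyel and A. de La Pradelle, *Curvilinear integrals along enriched paths*, Electron. J. Probab. 11 (2006).

[FPM08] D. Feyel, A. de La Pradelle and G. Mokobodzki, *A non-commutative sewing lemma*, Electron. Commun. Probab. 13 (2008).

[GNRS04] A. Gupta, I. Newman, Y. Rabinovich and A. Sinclair, *Cuts, trees and $\ell_1$-embeddings of graphs*, Combinatorica 24 (2004), 233–269.

[GT10] M. Gubinelli and S. Tindel, *Rough evolution equations*, Ann. Probab. 38 (2010).

[Gu04] M. Gubinelli, *Controlling rough paths*, J. Funct. Anal. 216 (2004).

[LG26] N. Li and X. Gao, *A low-regularity semigroup Sewing lemma via quotient structures*, arXiv:2606.16164.

[Li64] J. Lindenstrauss, *On a certain subspace of $\ell_1$*, Bull. Acad. Polon. Sci. 12 (1964).

[Ly98] T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoamericana 14 (1998).

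[Yo36] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936).
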